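# Partners by level counting: from the $X(3872)$ to the $X_b$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heavy Flavor Symmetry (HFS) suggests that the $X(3872)$ has a bottom partner, the $X_b$. However, the bare $Q\bar Q$ states act differently in the two sectors, and calculations that include them have had to choose a meson-meson interaction. In this work we remove that choice by counting levels. We derive a necessary and sufficient condition for the partner to follow from HFS for every meson-meson interaction. We then consider the Born-Oppenheimer Hamiltonian with the lattice static potential, hyperfine threshold splittings to all orders, and a string-breaking potential of any shape between 0 and 52 MeV. We show that the $1^{++}$ sector has at least two more bound states for bottom than for charm. The $\chi_{c1}(1P)$ and the $X(3872)$ then require a level below the $B\bar B^*$ threshold in addition to the three known $\chi_{b1}$ states.

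## I. Introduction

A symmetry is most useful in spectroscopy when it predicts a state without requiring the forces that bind it. For hadrons close to a two-meson threshold, such predictions have proved hard to make.

The best known case is the $X(3872)$ [1], a $J^{PC}=1^{++}$ state at the $D^0\bar D^{*0}$ threshold [2]. If the interaction between heavy mesons is flavor independent, the smaller kinetic energy of the $B\bar B^*$ pair should produce a more deeply bound partner, the $X_b$ [3,4]. Searches for it have been negative [5]. An effective theory with hadrons alone cannot relate the two binding energies in a controlled way [6].

The argument also leaves out the bare $Q\bar Q$ states [7]. Ortega, Entem and Fernández [8] stressed that the nearest one attracts the mesons in the charm sector and repels them in the bottom sector. In their quark model, which keeps the $3P$ and $4P$ states, the $X_b$ survives at 10599 MeV. Zhou, Chen and Xiao [9], with no direct meson-meson force, reproduce the $X(3872)$ but find only a virtual state below $B\bar B^*$. Thus the existence of a bound partner depends on the model.

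The most recent calculations use the Born-Oppenheimer (BO) approach, with the quarkonium potential and its coupling to meson pairs taken from lattice QCD [10]. Brambilla *et al.* [11–13] tune model tetraquark potentials to the $X(3872)$ and obtain a shallow $X_b$. Alasiri, Braaten and Bruschini [14] compute the bottom multiplet with other model potentials and nonperturbative spin splittings. Zhang *et al.* [15] fit a chiral potential to bottomonium and find four $1^{++}$ levels, with the molecule at 10513 MeV and a new compact state at 10544 MeV. In each case the four-quark interaction, which has not been computed on the lattice at short distances, is an input.

Monotonicity in the heavy mass cannot settle the question. Charm has two $1^{++}$ levels up to threshold, so monotonicity gives two for bottom, and three are already known. We need to show that at least **two additional levels** cross the threshold between charm and bottom. In this work we prove this for an arbitrary flavor-independent four-quark interaction, keeping the whole quarkonium tower.

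## II. Flavor symmetry, bare states and level counting

For $Q=c,b$ we measure energies from the pseudoscalar-vector threshold and write

$$
H_Q=\begin{pmatrix} h_Q & G^\dagger\\ G& T_Q+W_Q\end{pmatrix}. \tag{1}
$$

Here $h_Q$ describes the bare quarkonia, $T_Q\ge0$ the free meson pairs and $W_Q$ their direct interaction. The coupling $G$ is bounded and flavor independent. Exact HFS means $W_b=W_c$. The operator

$$
D_T=T_c-T_b \tag{2}
$$

is positive.

We denote by $N(H)$ the largest dimension of a subspace on which $\langle H\rangle<0$. When the continuum starts at zero, the min-max principle identifies $N(H)$ with the number of bound states.

### A. When does the partner follow from the symmetry?

Suppose that no bare state lies exactly at threshold, and let $k=N(h_b)-N(h_c)$. An extra charm state has an extra bottom partner if

$$
N(H_b)\ge N(H_c)+k. \tag{3}
$$

**Criterion.** *Equation (3) holds for every $W=W_b=W_c$ if and only if*

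$$
D_T\ \ge\ G\,\big(h_c^{-1}-h_b^{-1}\big)\,G^\dagger . \tag{4}
$$

To prove it we use the Feshbach-Schur reduction [16]. For a state $(\phi,\chi)$, put $\phi'=\phi+h_Q^{-1}G^\dagger\chi$. Then

$$
\langle H_Q\rangle=\langle\phi'|h_Q|\phi'\rangle+\langle\chi|S_Q|\chi\rangle,\qquad S_Q=T_Q+W-Gh_Q^{-1}G^\dagger, \tag{5}
$$

so $N(H_Q)=N(h_Q)+N(S_Q)$. Equation (4) says that $S_c\ge S_b$, which gives Eq. (3).

If Eq. (4) fails, there is a smooth $\chi_0$ with $\langle\chi_0|T_b|\chi_0\rangle=1$ and $\langle\chi_0|S_c-S_b|\chi_0\rangle=-\eta<0$. Take $0<\epsilon<\min(\eta,1)$ and the nonlocal interaction

$$
W=Gh_b^{-1}G^\dagger-(1-\epsilon)\,T_b|\chi_0\rangle\langle\chi_0|T_b . \tag{6}
$$

The Schwarz inequality gives $S_b\ge\epsilon T_b\ge0$, whereas $\langle\chi_0|S_c|\chi_0\rangle=\epsilon-\eta<0$. Charm then has an extra state and bottom has none, so Eq. (3) fails. This completes the proof.

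The last term of $S_Q$ is the effective potential discussed in Ref. [8], evaluated at threshold. Equation (4) requires the gain in kinetic energy to exceed the attraction lost in that potential. It does not contain $W$.

### B. A test with trial functions

Equation (4) involves two infinite sums over bare states. We avoid them with Lehmann's method for locating eigenvalues in an interval [17], applied to the interpolation between flavors instead of the energy. Related results for off-diagonal perturbations are given in Ref. [18]. For $D>0$ we use

$$
\langle u|D^{-1}|u\rangle=\sup_y\big[\,2\,\mathrm{Re}\langle y|u\rangle-\langle y|D|y\rangle\,\big]. \tag{7}
$$

**Lemma.** *Let $D>0$, and let $M+D/2\le0$ on a subspace of dimension $n$. Suppose that*

$$
\langle M\psi|D^{-1}|M\psi\rangle<\tfrac14\langle\psi|D|\psi\rangle \tag{8}
$$

*for all nonzero $\psi$ in a subspace of dimension $k$. Then $N(M-D/2)\ge n+k$.*

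For the proof, restrict $M$ and $D$ to the sum of the two subspaces. This space is finite dimensional, so it has a basis in which $D=1$ and $M=\mathrm{diag}(\mu_j)$.

The first hypothesis implies that at least $n$ of the $\mu_j$ satisfy $\mu_j\le-1/2$. Restricting $y$ to this space can only lower the supremum in Eq. (7). Hence $\sum_j(\mu_j^2-1/4)|\psi_j|^2<0$ on a subspace of dimension $k$, and at least $k$ of the $\mu_j$ satisfy $|\mu_j|<1/2$. The two sets are disjoint and $M-D/2$ is negative on both, which proves the lemma.

We will take $M\pm D/2$ to be charm and bottom Hamiltonians and $\psi$ a pure $Q\bar Q$ function. The meson-meson interaction then cancels in $D$ and does not act on $\psi$, so it drops out of Eq. (8).

Section III specifies the Hamiltonian. In Sec. IV we verify Eq. (8) with $k=2$ and apply it to the $X_b$. Section V contains the conclusions.

## III. The model

We use the diabatic BO Hamiltonian with split thresholds [12,19] in the isoscalar $1^{++}$ sector. Its channels are $Q\bar Q({}^3P_1)$ and the meson pairs $P\bar V({}^3S_1)$, $P\bar V({}^3D_1)$ and $V\bar V({}^5D_1)$, where $P$ and $V$ are the pseudoscalar and vector heavy mesons. With $K_L=-d^2/dr^2+L(L+1)/r^2$, the blocks of Eq. (1) are

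$$
h_Q=\frac{K_1}{m_Q}+\sigma r-\frac{\alpha}{r}-V_0+\frac{\Delta_Q}{2}+\delta V_Q, \tag{9}
$$

$$
T_Q=\frac{1}{m_Q}\,\mathrm{diag}(K_0,K_2,K_2)+\mathrm{diag}(0,0,\Delta_Q), \tag{10}
$$

$$
G=g(r)\left(\tfrac1{\sqrt3},\ \tfrac1{\sqrt6},\ -\tfrac1{\sqrt2}\right)^{T}. \tag{11}
$$

Here $\Delta_Q$ is the $V$–$P$ splitting. The term $\Delta_Q/2$ appears because the $P\bar V$ threshold lies that far below the spin-averaged one. The coefficients in Eq. (11) follow from heavy quark spin symmetry [15,19].

We take the parameters of Ref. [11], whose static potential is the lattice fit of Ref. [10]. In GeV units, which we use unless stated otherwise,

$$
\begin{gathered}
\sigma=0.198,\qquad\alpha=0.434,\qquad V_0=1.147,\\
m_c=1.973,\qquad m_b=5.313,\qquad\Delta_c=0.141,\qquad\Delta_b=0.045 .
\end{gathered} \tag{12}
$$

The constant $V_0$ includes the 5 MeV offset of the lattice threshold. This potential has one bare level below threshold for charm and three for bottom [12], although the proof does not use this fact. The bounded terms $\delta V_Q$ allow for departures from the fit. Equation (2) becomes

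$$
D_T=\kappa\,\mathrm{diag}(K_0,K_2,K_2)+\mathrm{diag}(0,0,\Delta), \tag{13}
$$

with $\kappa=1/m_c-1/m_b>0.3186$ and $\Delta=0.096$.

The lattice fit gives $g\simeq50$ MeV in the string-breaking region [10]. References [11,12] use a function that rises linearly to this value, stays flat and then decays. We assume only $0\le g(r)\le g_0$.

The interaction $W_Q$ is any energy-independent Hermitian operator. It may be nonlocal, and it may contain pion exchange, tensor forces, quark exchange or a compact tetraquark well. To interpret $N$ as a number of bound states, we assume that $H_Q$ is bounded below and that its continuum starts at threshold. Hidden-strange channels and decays to a quarkonium plus light hadrons are neglected.

## IV. Results

Our main result is the following.

**Theorem.** *Suppose that, for some $0\le\theta<1$,*

1. *$0\le g(r)\le g_0$, with $g_0\le52\sqrt{1-\theta}$ MeV;*
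2. *$\delta V_b\le10$ MeV and $\delta V_c\ge-10$ MeV;*
3. *$W_b\le W_c+\theta D_T$.*

*If $H_c\le0$ on a subspace of dimension $n$, then $N(H_b)\ge n+2$. In particular,*

$$
N(H_b)\ \ge\ N(H_c)+2 . \tag{14}
$$

Exact HFS is covered by $\theta=0$. The proof occupies the next three subsections.

### A. Reduction to the quarkonium channel

Since $16/m_b<3.012$ and $16/m_c>8.108$, the second hypothesis gives $h_b\le\tilde h_b$ and $h_c\ge\tilde h_c$, where

$$
\begin{aligned}
\tilde h_b&=\tfrac{3.012}{16}K_1+\sigma r-\alpha/r-1.1145,\\
\tilde h_c&=\tfrac{8.108}{16}K_1+\sigma r-\alpha/r-1.0865 .
\end{aligned} \tag{15}
$$

We replace $h_Q$ by $\tilde h_Q$ and $W_b$ by $W_c+\theta D_T$. This raises $H_b$ and lowers $H_c$, so it is enough to prove the theorem for the new pair.

Write this pair as $M\mp D/2$, and define $\bar h=(\tilde h_c+\tilde h_b)/2$ and $d=\tilde h_c-\tilde h_b$. Then $D=d\oplus(1-\theta)D_T$ is positive. For a pure $Q\bar Q$ function, Eq. (8) becomes

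$$
\frac{\langle G\psi|D_T^{-1}|G\psi\rangle}{1-\theta}\ <\ A(\psi)\equiv\tfrac14\langle\psi|d|\psi\rangle-\langle\bar h\psi|d^{-1}|\bar h\psi\rangle . \tag{16}
$$

We must verify it on a two-dimensional space.

### B. The quarkonium term

Let $t=4r$ and $\varphi_n=t^2e^{-t/2}L_n^{(3)}(t)$, where $L_n^{(3)}$ are Laguerre polynomials. These functions form a complete set and satisfy

$$
tK_1\varphi_n=[16(n+2)-4t]\varphi_n,\qquad \int_0^\infty\varphi_n\varphi_m\frac{dt}{t}=w_n\delta_{nm}, \tag{17}
$$

with $w_n=(n+1)(n+2)(n+3)$. On the coefficients of $\psi=\sum c_n\varphi_n$ the operators act as

$$
\begin{aligned}
(tc)_n&=(2n+4)c_n-nc_{n-1}-(n+4)c_{n+1},\\
(t\bar hc)_n&=[5.56(n+2)-1.736]\,c_n-2.4905\,(tc)_n+0.0495\,(t^2c)_n,\\
(t\,d\,c)_n&=2.604(n+2)c_n+\beta\,[nc_{n-1}+(n+4)c_{n+1}],
\end{aligned} \tag{18}
$$

where $\beta=1.246$. Matrix elements are $\langle y|O|\psi\rangle=\frac14\sum_nw_n\,y_n^*\,(tOc)_n$.

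To bound $d^{-1}$, set $\pi_n=\frac53(n+2)$ for $n\ge11$ and

$$
\pi_n=2.604(n+2)-\frac{\beta^2(n+1)(n+4)}{\pi_{n+1}},\qquad n\le10 . \tag{19}
$$

For $n\ge11$, Eq. (19) holds with $\le$ in place of the equality, because $(n+1)(n+4)<(n+2)(n+3)$ and $\frac53+\frac35\beta^2<2.604$. Expanding the squares therefore shows that

$$
\langle y|d|y\rangle\ge\tfrac14\sum_nw_n\pi_n|x_n|^2,\qquad x_n=y_n+\frac{\beta n}{\pi_n}\,y_{n-1}. \tag{20}
$$

If $c_n=0$ for $n>8$, define $z_n=0$ for $n>10$ and

$$
z_n=(t\bar hc)_n-\frac{\beta(n+4)}{\pi_{n+1}}\,z_{n+1},\qquad n\le10 . \tag{21}
$$

Then $\langle y|\bar h|\psi\rangle=\frac14\sum w_nx_n^*z_n$, and Eq. (7) yields

$$
\langle\bar h\psi|d^{-1}|\bar h\psi\rangle\le\tfrac14\sum_{n=0}^{10}\frac{w_n|z_n|^2}{\pi_n}. \tag{22}
$$

This bound holds for the full operator $d$, with no truncation of the basis.

Our trial functions $\psi_1$ and $\psi_2$ are defined in Table I. They roughly span the $2P$ and $3P$ states at the heavy masses where these cross the threshold. Only their coefficients matter for the proof.

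**TABLE I.** Exact coefficients of the trial functions, and the quantities in Eqs. (19) and (21).

| $n$ | $c_n^{(1)}$ | $c_n^{(2)}$ | $\pi_n$ | $z_n^{(1)}$ | $z_n^{(2)}$ |
|---:|---:|---:|---:|---:|---:|
| 0 | 0.84 | −8.00 | 4.1140 | 24.5922 | −3.1653 |
| 1 | 4.18 | −0.66 | 5.6767 | 10.4762 | −4.5931 |
| 2 | 0.08 | 1.38 | 7.2706 | −1.7369 | −0.7722 |
| 3 | −2.53 | −0.04 | 8.8845 | −4.7384 | 4.3544 |
| 4 | 1.46 | −0.31 | 10.5116 | −1.0057 | −1.3392 |
| 5 | −0.11 | 0.07 | 12.1470 | 3.8204 | −1.2248 |
| 6 | −0.15 | 0.05 | 13.7865 | −0.8438 | 1.0453 |
| 7 | 0.01 | −0.02 | 15.4249 | −0.8888 | −0.1974 |
| 8 | 0.02 | 0 | 17.0539 | 0.2734 | 0.0982 |
| 9 | 0 | 0 | 18.6591 | 0.0383 | −0.0713 |
| 10 | 0 | 0 | 20.2132 | 0.0891 | 0 |

On $\psi=\xi_1\psi_1+\xi_2\psi_2$, the matrices of $\frac14\langle\psi|d|\psi\rangle$ and of the right-hand side of Eq. (22) are, respectively,

$$
\begin{pmatrix}778.26&-177.57\\-177.57&224.71\end{pmatrix},\qquad
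\begin{pmatrix}541.53&-177.45\\-177.45&121.21\end{pmatrix}. \tag{23}
$$

Subtracting them and using $2|\xi_1\xi_2|\le|\xi_1|^2+|\xi_2|^2$, we get

$$
A(\psi)\ge236.5\,|\xi_1|^2+103.3\,|\xi_2|^2 . \tag{24}
$$

### C. The coupling term

The kernel of $K_L^{-1}$ is $r_<^{L+1}r_>^{-L}/(2L+1)$, so

$$
\langle u|K_L^{-1}|u\rangle=\int_0^\infty dr\,r^{2L}\left|\int_r^\infty\frac{u(s)}{s^L}\,ds\right|^2 . \tag{25}
$$

For a real $\psi$, let $\psi^\pm=\max(\pm\psi,0)$. Since $0\le g\le g_0$, we have $\langle g\psi|K_L^{-1}|g\psi\rangle\le g_0^2I_L$, where

$$
I_L=\int_0^\infty dr\,r^{2L}\left[\max_\pm\int_r^\infty\frac{\psi^\pm(s)}{s^L}\,ds\right]^2 . \tag{26}
$$

For a positive operator $X$, the bound $\langle u|X^{-1}|u\rangle\le a$ is equivalent to $X\ge|u\rangle\langle u|/a$. In the $V\bar V$ channel we add two such inequalities, one for $\kappa K_2$ and one for $\Delta$. With the weights of Eq. (11), this gives

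$$
\langle G\psi|D_T^{-1}|G\psi\rangle\le g_0^2J,\qquad
J=\frac{I_0}{3\kappa}+\frac{I_2}{6\kappa}+\frac12\left(\frac{\kappa}{I_2}+\frac{\Delta}{\|\psi\|^2}\right)^{-1}. \tag{27}
$$

The inner integrals in Eq. (26) are elementary. For any polynomial $p$,

$$
\int_r^\infty p(4s)\,e^{-2s}\,ds=\tfrac12e^{-t/2}\sum_j2^jp^{(j)}(t). \tag{28}
$$

The function $\psi_1$ changes sign at $r=1.307$ and $3.203$, and its three lobes have integrals $9.93$, $-46.06$ and $117.49$. The function $\psi_2$ changes sign at $r=2.15$, $4.38$ and $7.23$, with lobe integrals $-27.6$, $19.0$, $-6.4$ and $1.6$. Table II gives the inner integrals over the outer lobe of $\psi_1$, which dominates the result.

**TABLE II.** Values of $F_L(r)=r^L\int_r^\infty\psi_1(s)\,s^{-L}ds$.

| $r$ | 3.203 | 3.5 | 4 | 4.5 | 5 | 5.5 | 6 | 6.5 | 7 |
|---|---:|---:|---:|---:|---:|---:|---:|---:|---:|
| $F_0$ | 117.49 | 114.65 | 98.97 | 75.74 | 52.19 | 32.88 | 19.22 | 10.63 | 5.71 |
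| $F_2$ | 53.64 | 61.05 | 62.11 | 52.55 | 38.67 | 25.45 | 15.30 | 8.59 | 4.62 |

The outer integrals were evaluated by hand quadrature of these closed forms. For $\psi_1$, the regions below and above $r=3.203$ contribute $4.602\times10^4$ and $1.717\times10^4$ to $I_0$. They contribute $2.09\times10^3$ and $6.52\times10^3$ to $I_2$. For $\psi_2$ we obtain $I_0=1.86\times10^3$ and $I_2=2.6\times10^2$. We use the larger values in Table III.

**TABLE III.** Upper bounds entering Eq. (27).

| | $I_0$ | $I_2$ | $\Vert\psi\Vert^2$ | $J$ |
|---|---:|---:|---:|---:|
| $\psi_1$ | 63400 | 8700 | 5600 | 80200 |
| $\psi_2$ | 1900 | 280 | 713 | 2530 |

For any nonzero $\psi=\xi_1\psi_1+\xi_2\psi_2$, the triangle and Schwarz inequalities and Eq. (24) now give

$$
\begin{aligned}
\langle G\psi|D_T^{-1}|G\psi\rangle&\le g_0^2\left(|\xi_1|\sqrt{J_1}+|\xi_2|\sqrt{J_2}\right)^2\\
&\le g_0^2\left(\frac{80200}{236.5}+\frac{2530}{103.3}\right)A(\psi)\le364\,g_0^2\,A(\psi).
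\end{aligned} \tag{29}
$$

By the first hypothesis, $364\,g_0^2/(1-\theta)\le364\times0.052^2<0.985$. Hence Eq. (16) holds, and the lemma with $k=2$ proves the theorem.

### D. Consequences for the $X_b$

Assume exact HFS and the first two hypotheses, and let the charm Hamiltonian bind the $\chi_{c1}(1P)$ and the $X(3872)$. Then

$$
N(H_b)\ge4 . \tag{30}
$$

Only three $1^{++}$ states are known below $B\bar B^*$, at 9893, 10255 and 10513 MeV [2]. **At least one more must exist, whatever the meson-meson interaction.** No assumption on the composition of the $X(3872)$ has been made.

The $X(3872)$ need not be strictly bound. Suppose that it lies exactly at threshold, so that there is a zero-energy solution with finite, positive $\langle D_T\rangle$. Cut this solution off at a large radius and combine it with the ground state. For any $\theta>0$, this gives a two-dimensional space on which $H_c-\theta D_T<0$. The theorem applied to $W_c-\theta D_T$ then yields Eq. (30) for $g_0<52$ MeV.

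For $g_0=50$ MeV one may take $\theta=0.075$. This also covers a virtual $X(3872)$ that would be bound by a reduction of about 4% in the meson kinetic energy. Alternatively, the same margin can absorb a violation of HFS through the third hypothesis.

The splitting between the charged and neutral $D\bar D^*$ thresholds can also be included. Measure energies from the neutral threshold and lower the charged one to meet it. This restores isospin and cannot remove a level. The change of origin raises $\delta V_c$ by about 4 MeV, which the second hypothesis allows. Provided the isovector channel has no level at or below threshold, both charm levels are isoscalar and Eq. (30) follows.

Finally, the theorem bounds the mass. Let the $X(3872)$ have binding energy $B_c$ in the isospin-symmetric Hamiltonian, with $\delta V_b+B_c\le10$ MeV. The proof uses only quadratic forms, so it applies to the pair $H_Q+B_c$ with $n=2$. Therefore

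$$
M(X_b)<M_B+M_{B^*}-B_c . \tag{31}
$$

If that Hamiltonian is tuned to the physical $X(3872)$ mass, 4 MeV below the averaged threshold, then $M(X_b)<10600.4$ MeV. The additional states found at 10599 MeV [8] and 10544 MeV [15], with different Hamiltonians, are both below this value.

## V. Conclusions

The bare quarkonium spectrum can spoil a prediction based on HFS, as argued in Ref. [8]. Equation (4) states exactly when this can happen, and it involves only the kinetic terms, the quarkonium Hamiltonians and the pair-creation coupling.

For the lattice static potential, within 10 MeV, and any mixing potential between 0 and 52 MeV, at least two $1^{++}$ levels cross the threshold between charm and bottom. The $X(3872)$ then requires an unobserved level below $B\bar B^*$. Earlier calculations found this level for particular four-quark interactions. Here it follows for all flavor-independent ones, with the complete quarkonium tower and the threshold splittings included.

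The result gives an upper bound on the mass, but it does not fix its value or say which of the four levels is the most molecular. Relativistic and short-distance spin corrections are covered only as far as they satisfy the second and third hypotheses. The bound on $g(r)$ is an assumption outside the region probed on the lattice.

The normalization of $g$ is also under discussion. Reference [15] argues that the lattice value should be doubled, to about 100 MeV. Our theorem would not apply to that value, and Eq. (4) would have to be examined for it. A lattice determination of $g(r)$ at all distances would therefore decide whether the $X_b$ follows from HFS alone, without any calculation of the tetraquark potentials.
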